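\documentclass[preprint,12pt]{elsarticle}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}

\journal{~}

\begin{document}

\begin{frontmatter}

\title{Positivity of the Lyapunov Exponent and Convergence of Synchronous Couplings for Planar Reflected Brownian Motions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study two reflected Brownian motions driven by the same noise in a bounded planar domain $D$. We prove that if $D$ is a $C^{1,\mathrm{Dini}}$ domain with any number of holes, then the Lyapunov exponent $\Lambda(D)$ of Burdzy, Chen and Jones is positive, and the distance between the two particles tends to zero exponentially fast. This settles a problem which they posed in 2006. The convergence is obtained by perturbing a barrier for the half-plane, and the positivity follows from a sharp inequality for circle-valued boundary data. We also show that the boundedness of $D$ cannot be dropped: outside a disc or an ellipse the distance does not tend to zero. This answers a further question of Burdzy.
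\end{abstract}

\end{frontmatter}

\section{Introduction}\label{S1}

The shape of a domain decides whether reflection brings two Brownian particles together or drives them apart. Let $D$ be a planar domain with inward unit normal $n$, let $W$ be a planar Brownian motion, and consider the Skorokhod equations
\begin{equation}\label{e-SK}
X_t=x_0+W_t+\int_0^t n(X_s)\,dL^X_s,\qquad
Y_t=y_0+W_t+\int_0^t n(Y_s)\,dL^Y_s .
\end{equation}
The vector $X-Y$ changes only when a particle touches the boundary. If $D$ is convex, no push can increase its length. Along a concave part of the boundary the length may grow, and the boundary of each hole has total curvature $-2\pi$.

Cranston and Le Jan \cite{CL89,CL90} proved that the particles never meet in a disc and in a class of smooth convex domains. Burdzy and Chen \cite{BC} proved that $|X_t-Y_t|\to0$ in polygonal domains and in domains between two Lipschitz graphs with constants less than one. The work closest to ours is that of Burdzy, Chen and Jones \cite{BCJ}. For bounded $C^4$ domains satisfying certain nondegeneracy conditions, they introduced a Lyapunov exponent $\Lambda(D)$ (see Definition \ref{d-L}). They proved that if $\Lambda(D)>0$, then the distance decays exponentially with rate $\Lambda(D)/(2|D|)$. They also showed that $\Lambda(D)>0$ when $D$ has at most one hole.

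For domains with more holes, the sign of $\Lambda(D)$ was left open in \cite{BCJ}, where it is asked whether $\Lambda(D)$ can be negative. Burdzy's list of open problems \cite{Bu} contains the following two questions.
\begin{enumerate}
\item[(i)] Is there a bounded smooth planar domain in which $\limsup_{t\to\infty}|X_t-Y_t|>0$ with positive probability?
\item[(ii)] Does this happen in the complement of a closed disc?
\end{enumerate}
The second question is a critical case, since the exponent of the exterior of a disc is zero \cite{BCJ}. In dimension three, Burdzy, Chen and Pal \cite{BCP} proved that convergence fails outside a small ball in a flat torus. To our knowledge, both planar questions have remained open.

We prove that $\Lambda(D)$ is always positive, that the answer to (i) is no, and that the answer to (ii) is yes. The convergence theorem needs only a $C^{1,\mathrm{Dini}}$ boundary and no nondegeneracy condition, and its proof is independent of \cite{BCJ}.

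For the convergence we follow the idea by which Lian and Zhang \cite{LZ} proved the boundary Lipschitz regularity and the Hopf lemma: at small scales, a curved boundary is treated as a perturbation of a flat one. In their setting the bending of the boundary enlarges or shrinks a derivative at each scale, and the Dini condition keeps the total effect finite. Here the quantity which is enlarged or shrunk is $|X-Y|$. In a half-plane, reflection projects $X-Y$ onto the boundary line, and this gives an explicit barrier. In a $C^{1,\mathrm{Dini}}$ domain, the distortion accumulated over all small scales is recorded by a conformal factor which is bounded above and below. We insert this factor into the flat barrier and remove the remaining errors with harmonic correctors. The correctors can be found as soon as $\Lambda(D)>0$.

The positivity of $\Lambda(D)$ needs a separate argument. We write $\Lambda(D)-2\pi(1-m)$, where $m$ is the number of holes, as an average of Dirichlet integrals of harmonic maps into the Minkowski space $\R^{2,1}$. Each of them is then compared with the area of a maximal surface bounded by four light rays. This surface is the classical Lorentzian counterpart of Scherk's surface, and its description by harmonic extensions of step functions is standard (see \cite{Du,AF}). We prove the properties of it that we use.

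We now fix the notation. We identify $\R^2$ with $\mathbb{C}$, and write $\DD$ for the unit disc, $\TT$ for the unit circle and $|D|$ for the area of $D$. Boundary curves are oriented so that the domain lies on their left. The unit tangent of $\partial D$ is $\tau=e^{i\theta}$, so that $n=i\tau$. Integrals over boundaries are taken with respect to arc length.

\begin{definition}[\textbf{$C^{1,\mathrm{Dini}}$ domain}]\label{d-Dini}
A bounded planar domain $D$ is a $C^{1,\mathrm{Dini}}$ domain with $m$ holes if $\partial D$ consists of $m+1$ disjoint $C^1$ Jordan curves, and $\tau$, as a function of arc length, has a modulus of continuity $\omega$ with
\begin{equation*}
\int_0^1\frac{\omega(r)}{r}\,dr<\infty .
\end{equation*}
\end{definition}

\begin{definition}[\textbf{synchronous coupling}]\label{d-sync}
A synchronous coupling in $D$ is a pair $(X,Y)$ of continuous adapted processes in $\bar D$ which solve \eqref{e-SK} with the same Brownian motion $W$. Here $L^X$ and $L^Y$ are continuous and nondecreasing, start from $0$, and increase only when $X$ and $Y$, respectively, lie on $\partial D$.
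\end{definition}

\begin{remark}\label{r-ex}
A planar $C^1$ domain is locally the region above a Lipschitz graph with constant less than one. Hence the Skorokhod equation has a strong solution and pathwise uniqueness holds, by the theorem of Bass, Burdzy and Chen \cite{BBC} and localization (see also the introduction of \cite{BB}). Thus the coupling exists for all $x_0,y_0\in\bar D$ and has the strong Markov property. If the particles meet, they stay together.
\end{remark}

\begin{definition}[\textbf{Lyapunov exponent} \cite{BCJ}]\label{d-L}
Let $G_D$ be the Dirichlet Green function of $-\Delta$ in $D$. For distinct $x,y\in\partial D$, let $K_D(x,y)=\partial_{n(x)}\partial_{n(y)}G_D(x,y)$. This kernel is positive and symmetric. If $D$ has $m$ holes, define
\begin{equation}\label{e-L}
\Lambda(D)=2\pi(1-m)+\iint_{\partial D\times\partial D}
\big|\log|\cos(\theta(x)-\theta(y))|\big|\,K_D(x,y)\,dx\,dy\in(-\infty,+\infty].
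\end{equation}
\end{definition}

For a smooth domain, the first term in \eqref{e-L} is the total curvature of $\partial D$. The second term measures the loss of length caused by projecting $X-Y$ onto successive tangent lines. Our first result says that the second term always compensates for the holes.

\begin{theorem}[\textbf{Positivity of the Lyapunov exponent}]\label{t-1}
Let $D$ be a bounded $C^{1,\mathrm{Dini}}$ planar domain. Then $\Lambda(D)>0$. If $D$ is simply connected, then $\Lambda(D)\geq4\pi$.
\end{theorem}

The next result answers question (i). We use the convention $\log0=-\infty$.

\begin{theorem}[\textbf{Convergence}]\label{t-2}
Let $D$ be a bounded $C^{1,\mathrm{Dini}}$ planar domain and let $(X,Y)$ be a synchronous coupling in $D$ with arbitrary initial points. Then, almost surely,
\begin{equation}\label{e-main}
\limsup_{t\to\infty}\frac{\log|X_t-Y_t|}{t}\leq-\frac{\Lambda(D)}{2|D|}<0 .
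\end{equation}
\end{theorem}

\begin{remark}
The rate in \eqref{e-main} is optimal, because equality holds for distinct initial points in the domains considered in \cite{BCJ}. If $\Lambda(D)=+\infty$, which happens whenever $\tau\notin H^{1/2}(\partial D)$, the convergence is faster than any exponential.
\end{remark}

Theorem \ref{t-2} does not extend to unbounded domains. The following result answers question (ii).

\begin{theorem}[\textbf{Non-convergence}]\label{t-3}
Let $D$ be the exterior of a nondegenerate ellipse, which may be a circle. Let $(X,Y)$ be a synchronous coupling in $D$ with $x_0\neq y_0$. Then, almost surely, $X_t\neq Y_t$ for all $t$ and
\begin{equation*}
\limsup_{t\to\infty}|X_t-Y_t|>0 .
\end{equation*}
\end{theorem}

\begin{remark}
Theorem \ref{t-1} is a consequence of Lemma \ref{l-J}, which holds for every continuous map from the boundary to the circle. The constant in that lemma is attained by the identity map of $\TT$. Accordingly, discs have $\Lambda=4\pi$.
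\end{remark}

\section{Positivity of the Lyapunov exponent}\label{S2}

The double integral in \eqref{e-L} is conformally invariant once $\tau^2$ is regarded as a given map from the boundary to $\TT$. We will bound it from below by the degree of this map. To do so, we cut $\TT$ into four arcs, compare the domain with the model case of the disc, and average over all choices of the arcs.

We begin with two classical facts. The first is the Kellogg--Warschawski theorem \cite[Theorem 3.5]{Po}: the Riemann map of a Jordan domain with $C^{1,\mathrm{Dini}}$ boundary has a derivative which extends continuously to the closure and does not vanish there. It is the planar counterpart of the boundary Lipschitz regularity and the Hopf lemma in \cite{LZ}. We use it in the following form.

\begin{lemma}\label{l-h}
Let $D$ be a bounded $C^{1,\mathrm{Dini}}$ domain. There is a conformal map $h$ of $D$ onto a bounded domain $\Omega$ with smooth boundary which has the following properties.
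\begin{enumerate}
\item[(a)] The map $h$ extends to a homeomorphism of the closures and takes the outer boundary curve to the outer boundary curve. Its derivative $h'$ extends continuously to $\bar D$ and does not vanish there.
\item[(b)] The function $\arg h'$ has a continuous branch on $\bar D$. The tangent angle of $\partial\Omega$ satisfies $\theta_\Omega\circ h=\theta+\arg h'$.
\item[(c)] The quotient $q(x,y)=(h(x)-h(y))/(x-y)$ satisfies $q(x,y)-h'(x)\to0$ uniformly as $|x-y|\to0$ in $\bar D$.
\item[(d)] $K_D(x,y)=|h'(x)|\,|h'(y)|\,K_\Omega(h(x),h(y))$.
\end{enumerate}
\end{lemma}

\begin{proof}
Map the boundary curves to circles one after another. For the outer curve use the Riemann map of its interior, and for each inner curve use the Riemann map of its exterior which fixes infinity. Each map is holomorphic near the other curves, so (a) follows from the theorem quoted above.

The relation between the tangent angles follows from (a). It shows that $h'$ has winding number zero along each boundary curve, which gives (b). Two points of $\bar D$ can be joined in $\bar D$ by a path of length at most $C|x-y|$, and integrating $h'-h'(x)$ along this path gives (c). Finally, (d) follows from the conformal invariance of the Green function.
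\end{proof}

The second fact is the Douglas formula (see \cite{Do}).

\begin{lemma}\label{l-D}
Let $\Omega$ be a bounded smooth domain. Let $v,\tilde v\in C(\bar\Omega)$ be harmonic in $\Omega$, and suppose that $\iint(v(x)-v(y))^2K_\Omega\,dx\,dy<\infty$ and that the same holds for $\tilde v$. Then $v,\tilde v\in H^1(\Omega)$ and
\begin{equation*}
\int_\Omega\nabla v\cdot\nabla\tilde v=\frac12\iint(v(x)-v(y))(\tilde v(x)-\tilde v(y))K_\Omega(x,y)\,dx\,dy .
\end{equation*}
In particular, if $v\tilde v=0$ on $\partial\Omega$, then
\begin{equation}\label{e-D}
-\int_\Omega\nabla v\cdot\nabla\tilde v=\iint v(x)\tilde v(y)K_\Omega(x,y)\,dx\,dy .
\end{equation}
\end{lemma}

For $A,B\subset\partial\Omega$, write $\cE_\Omega(A,B)=\int_A\int_BK_\Omega$. For a continuous map $g:\partial\Omega\to\TT$, put
\begin{equation*}
J_\Omega(g)=\iint_{\partial\Omega\times\partial\Omega}\left(-\log\frac{|g(x)+g(y)|}{2}\right)K_\Omega(x,y)\,dx\,dy .
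\end{equation*}
The expression in parentheses is at least $|g(x)-g(y)|^2/8$. Hence, if $J_\Omega(g)<\infty$, Lemma \ref{l-D} applies to the harmonic extension of every Lipschitz function of $g$.

Fix $t\in[0,2\pi)$ and $u\in(0,\pi)$. Let
\begin{equation*}
z_1=z_5=e^{it},\quad z_2=e^{i(t+u)},\quad z_3=-z_1,\quad z_4=-z_2,\qquad
a=\cos^2\frac u2,\quad b=\sin^2\frac u2 .
\end{equation*}
Let $I_j$ be the closed arc of $\TT$ from $z_j$ to $z_{j+1}$, and let $Q=\{s\in\R^2:|s_1|+|s_2|\leq1\}$. To four functions $v_1,\dots,v_4$ with sum $1$ we associate
\begin{equation}\label{e-f}
f_1=v_1-v_3,\qquad f_2=v_2-v_4,\qquad f_0=v_1+v_3=1-v_2-v_4 .
\end{equation}
Since $a+b=1$, we have the identity of quadratic forms
\begin{equation}\label{e-Mink}
a\,df_1^2+b\,df_2^2-df_0^2=-4\,(a\,dv_1\,dv_3+b\,dv_2\,dv_4).
\end{equation}
The next lemma describes the model surface.

\begin{lemma}\label{l-model}
There is a Lipschitz function $T$ on $Q$, smooth in the interior, such that $T(s)=|s_1|$ on $\partial Q$ and
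\begin{equation*}
\mathfrak g=a\,ds_1^2+b\,ds_2^2-dT^2
\end{equation*}
is a Riemannian metric in the interior of $Q$. Its total area is
\begin{equation}\label{e-area}
\mathcal A=2\big(a\,\cE_\DD(I_1,I_3)+b\,\cE_\DD(I_2,I_4)\big).
\end{equation}
\end{lemma}

\begin{proof}
Let $v_j(w)$ be the harmonic measure of $I_j$ in $\DD$, and define $f_0,f_1,f_2$ by \eqref{e-f}. The functions $f_1+f_2$ and $f_2-f_1$ are harmonic extensions of functions equal to $1$ on a half circle and to $-1$ on the other half. Therefore
\begin{equation*}
\tan\frac{\pi(f_1+f_2)}2=\frac{2\operatorname{Im}(w\bar z_1)}{1-|w|^2},\qquad
\tan\frac{\pi(f_2-f_1)}2=\frac{2\operatorname{Im}(w\bar z_2)}{1-|w|^2}.
\end{equation*}
The map $w\mapsto2w/(1-|w|^2)$ is a diffeomorphism of $\DD$ onto $\mathbb C$, and $z_1,z_2$ are linearly independent over $\R$. Hence $H=(f_1,f_2)$ is a diffeomorphism of $\DD$ onto the interior of $Q$. Define $T=f_0\circ H^{-1}$.

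With $\partial=\partial/\partial w$, we have
\begin{equation*}
2\pi i\,\partial v_j=\frac{z_{j+1}-z_j}{(w-z_j)(w-z_{j+1})}.
\end{equation*}
Moreover, $(z_2-z_1)(z_4-z_3)=4bz_1z_2$ and $(z_3-z_2)(z_1-z_4)=-4az_1z_2$. Thus $a\,\partial v_1\partial v_3+b\,\partial v_2\partial v_4=0$, which by \eqref{e-Mink} means
\begin{equation}\label{e-conf}
(\partial f_0)^2=a(\partial f_1)^2+b(\partial f_2)^2 .
\end{equation}
It follows that
\begin{equation*}
H^*\mathfrak g=2\big(a|\partial f_1|^2+b|\partial f_2|^2-|\partial f_0|^2\big)|dw|^2 .
\end{equation*}
The coefficient is positive by \eqref{e-conf} and the triangle inequality. The inequality is strict because $\partial f_1$ and $\partial f_2$ are linearly independent over $\R$.

In particular $dT^2\leq a\,ds_1^2+b\,ds_2^2$, so $T$ is Lipschitz and extends to $Q$. Since $v_j\geq0$, we have $|s_1|\leq T(s)\leq1-|s_2|$. This gives the boundary values of $T$.

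Finally, by \eqref{e-Mink},
\begin{equation*}
\mathcal A=\frac12\int_\DD\big(a|\nabla f_1|^2+b|\nabla f_2|^2-|\nabla f_0|^2\big)
=-2\int_\DD\big(a\nabla v_1\cdot\nabla v_3+b\nabla v_2\cdot\nabla v_4\big).
\end{equation*}
Apply \eqref{e-D} to the averages of the $v_j$ over small rotations. The gradients of these averages converge to $\nabla v_j$ in $L^1(\DD)$, and uniformly away from the endpoints of $I_j$. Opposite arcs are disjoint, so we may pass to the limit. This gives \eqref{e-area}.
\end{proof}

We now compare an arbitrary domain with the model. In the next two lemmas, $\Omega$ is a bounded smooth domain with boundary curves $\Gamma_0,\dots,\Gamma_m$. The map $g:\partial\Omega\to\TT$ is continuous, its degree on $\Gamma_k$ is $d_k$, and $d=\sum_kd_k$.

\begin{lemma}\label{l-four}
Suppose that $J_\Omega(g)<\infty$, and let $A_j=g^{-1}(I_j)$. Then
\begin{equation}\label{e-four}
a\,\cE_\Omega(A_1,A_3)+b\,\cE_\Omega(A_2,A_4)\geq|d|\,\big(a\,\cE_\DD(I_1,I_3)+b\,\cE_\DD(I_2,I_4)\big).
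\end{equation}
The inequality is strict if $\sum_k|d_k|>|d|$.
\end{lemma}

\begin{proof}
We may assume that some $d_k$ is nonzero, so that $g$ is onto. For small $\varepsilon>0$, let $c_j$ be the average of the indicator function of $I_j$ over the rotations by angles in $(-\varepsilon,\varepsilon)$. These functions are Lipschitz and nonnegative, their sum is $1$, and $c_1c_3=c_2c_4=0$. The map $(c_1-c_3,c_2-c_4)$ runs once around $\partial Q$.

Let $v_j$ be the harmonic extension of $c_j\circ g$ to $\Omega$. Define $f_0,f_1,f_2$ by \eqref{e-f} and put $P=(f_1,f_2)$. Then $P$ maps $\partial\Omega$ into $\partial Q$. It maps $\Omega$ into the interior of $Q$, since all the $v_j$ are positive in $\Omega$.

On $\partial\Omega$ we have $f_0=|f_1|=T\circ P$. As $f_0$ is harmonic, the Dirichlet principle gives
\begin{equation*}
\int_\Omega|\nabla f_0|^2\leq\int_\Omega|\nabla(T\circ P)|^2 .
\end{equation*}
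Let
\begin{equation*}
E_\varepsilon=\iint\big(a\,v_1(x)v_3(y)+b\,v_2(x)v_4(y)\big)K_\Omega(x,y)\,dx\,dy .
\end{equation*}
By \eqref{e-D}, \eqref{e-Mink} and the area formula,
\begin{equation}\label{e-chain}
\begin{aligned}
4E_\varepsilon&=\int_\Omega\big(a|\nabla f_1|^2+b|\nabla f_2|^2-|\nabla f_0|^2\big)
\geq\int_\Omega\operatorname{tr}\big(DP^{\top}\,\mathfrak g(P)\,DP\big)\\
&\geq2\int_\Omega\sqrt{\det\mathfrak g(P)}\;|\det DP|
=2\int_QN(s)\sqrt{\det\mathfrak g(s)}\,ds ,
\end{aligned}
\end{equation}
where $N(s)$ is the number of preimages of $s$ under $P$. The degree of $P$ over the interior of $Q$ is $d$. Hence $N\geq|d|$ almost everywhere.

Near $\partial Q$ we can do better. Fix disjoint collars $\Omega_k\subset\Omega$ of the curves $\Gamma_k$, and let $\mathcal K=\Omega\setminus\bigcup_k\Omega_k$, a compact set. For small $\varepsilon$, we have $v_j=1$ on the preimage under $g$ of the open middle half of $I_j$. This preimage is a nonempty open subset of $\partial\Omega$. Hence $v_j\geq\eta$ on $\mathcal K$ for all $j$, with $\eta>0$ independent of $\varepsilon$. Consequently $P(\mathcal K)\subset(1-4\eta)Q$.

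Let $s$ be an interior point of $Q$ outside $(1-4\eta)Q$. The image of the inner boundary curve of $\Omega_k$ does not wind around $s$, so the degree of $P|_{\Omega_k}$ at $s$ is $d_k$. Therefore $N(s)\geq\sum_k|d_k|$ for almost every such $s$. Let $\mathcal A_\eta>0$ be the $\mathfrak g$-area of $Q\setminus(1-4\eta)Q$. Then \eqref{e-chain} gives
\begin{equation*}
2E_\varepsilon\geq|d|\,\mathcal A+\Big(\sum_k|d_k|-|d|\Big)\mathcal A_\eta .
\end{equation*}

Now let $\varepsilon\to0$. The integrand of $E_\varepsilon$ is supported at a fixed distance from the diagonal, where $K_\Omega$ is bounded. Also $\limsup_{\varepsilon\to0}c_j\leq1_{I_j}$, because $I_j$ is closed. Thus $\limsup_{\varepsilon\to0}E_\varepsilon$ is at most the left-hand side of \eqref{e-four}. The lemma follows from \eqref{e-area}.
\end{proof}

Averaging over $t$ and $u$ gives the sharp inequality.

\begin{lemma}\label{l-J}
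We have $J_\Omega(g)\geq\pi|d|$. The inequality is strict if $\sum_k|d_k|>|d|$.
\end{lemma}

\begin{proof}
We may assume that $J_\Omega(g)<\infty$. Let $z,z'\in\TT$ have angular distance $\gamma\in[0,\pi]$. For fixed $u$, the set of $t$ for which $z\in I_1$ and $z'\in I_3$ has measure $(u-\pi+\gamma)^+$. An integration by parts gives
\begin{equation*}
\int_0^\pi\!\!\int_0^{2\pi}\frac{1_{I_1}(z)1_{I_3}(z')}{b}\,dt\,du
=\int_{\pi-\gamma}^\pi\frac{u-\pi+\gamma}{\sin^2(u/2)}\,du
=-4\log\cos\frac\gamma2=-4\log\frac{|z+z'|}{2}.
\end{equation*}
The substitution $u\mapsto\pi-u$ gives the same value for $1_{I_2}(z)1_{I_4}(z')/a$.

Divide \eqref{e-four} by $ab$ and integrate in $t$ and $u$. By Tonelli's theorem,
\begin{equation*}
8J_\Omega(g)\geq8|d|\,J_\DD(\mathrm{id}),
\end{equation*}
with strict inequality if $\sum_k|d_k|>|d|$. Since $K_\DD(x,y)=1/(\pi|x-y|^2)$,
\begin{equation*}
J_\DD(\mathrm{id})=2\int_0^{\pi/2}\frac{-\log\cos r}{\sin^2r}\,dr=2\int_0^{\pi/2}\cot r\,\tan r\,dr=\pi .
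\end{equation*}
This proves the lemma.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{t-1}.}
Take $h$ and $\Omega$ from Lemma \ref{l-h}, and let $g=\tau^2\circ h^{-1}$. We have
\begin{equation*}
\frac{|\tau(x)^2+\tau(y)^2|}{2}=|\cos(\theta(x)-\theta(y))| .
\end{equation*}
Hence, by Lemma \ref{l-h}(d),
\begin{equation*}
\Lambda(D)=2\pi(1-m)+J_\Omega(g).
\end{equation*}
The degree of $g$ is $2$ on the outer curve and $-2$ on each inner curve, so $d=2(1-m)$. If $m=0$, Lemma \ref{l-J} gives $\Lambda(D)\geq4\pi$. If $m\geq1$, then $\sum_k|d_k|=2(m+1)>|d|$. In this case Lemma \ref{l-J} gives $J_\Omega(g)>2\pi(m-1)$, that is, $\Lambda(D)>0$. \qed

\section{Convergence of synchronous couplings}\label{S3}

The proof of Theorem \ref{t-2} has a local part and a global part. In the local part we perturb a barrier for the half-plane. The resulting barrier shows that two particles which start close together converge with probability at least $1/2$. In the global part we show that the particles come arbitrarily close to each other.

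For functions of $(x,y)\in D\times D$, write
\begin{equation*}
\cD=\nabla_x+\nabla_y,\qquad \cL=\tfrac12\,\cD\cdot\cD,\qquad x-y=\rho e^{i\phi}.
\end{equation*}
The operator $\cL$ is the generator of the coupling away from the boundary. It is one half of the Laplacian in $x$ with $x-y$ kept fixed. For $x\in\partial D$, put $\alpha=\phi-\theta(x)$. Then
\begin{equation}\label{e-push}
n(x)\cdot\nabla_x\log\rho=\frac{\sin\alpha}{\rho},\qquad n(x)\cdot\nabla_x\phi=\frac{\cos\alpha}{\rho}.
\end{equation}

In the upper half-plane, $\theta=0$, and $\sin\alpha\leq0$ whenever $x$ is on the boundary. Hence, if $\Phi$ is $\pi$-periodic and $|\Phi'|\leq|\tan|$, the function $\log\rho+\Phi(\phi)$ cannot increase under reflection. This is the flat barrier. The next lemma carries it over to a curved boundary.

\begin{lemma}\label{l-bar}
Let $D$ be a bounded $C^{1,\mathrm{Dini}}$ domain and $0<\lambda<\Lambda(D)/(2|D|)$. There are constants $p,r,C_0>0$ and a symmetric function $\Psi$ on
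\begin{equation*}
\mathcal N=\{(x,y)\in\bar D\times\bar D:0<|x-y|<2r\}
\end{equation*}
with the following properties. The function $\Psi$ is smooth in $\mathcal N\cap(D\times D)$, it is continuous on $\mathcal N$ together with its gradient, and
\begin{equation}\label{e-bar}
\left\{\begin{aligned}
&C_0^{-1}\rho^p\leq\Psi\leq C_0\rho^p&&\mbox{in }\mathcal N;\\
&\cL\Psi\leq-p\lambda\Psi&&\mbox{in }\mathcal N\cap(D\times D);\\
&n(x)\cdot\nabla_x\Psi\leq0&&\mbox{on }\mathcal N\cap(\partial D\times\bar D).
\end{aligned}\right.
\end{equation}
\end{lemma}

\begin{proof}
Fix $\lambda_1$ with $\lambda<\lambda_1<\Lambda(D)/(2|D|)$. Take $h$, $\Omega$ and $q$ from Lemma \ref{l-h}, and write
\begin{equation*}
\xi=h(x),\qquad\zeta=h(y),\qquad\delta=|\xi-\zeta| .
\end{equation*}
We use $h$ to regard $\theta$ and $\arg h'$ as functions on $\partial\Omega$. Let $\nu$ and $\kappa$ be the inward normal and the curvature of $\partial\Omega$. Thus $h'n=|h'|\nu$ and $\int_{\partial\Omega}\kappa=2\pi(1-m)$. We write $\|s\|$ for the distance from $s$ to $\pi\mathbb Z$.

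Below, constants may depend on $D$, on $\lambda_1$ and on the auxiliary functions already chosen. The symbol $o(1)$ denotes a quantity which tends to $0$ uniformly as $\rho\to0$.

\medskip
\noindent\emph{Step 1. The flat profile.}
For $0<\varepsilon<1/10$, choose a smooth, even, $\pi$-periodic function $\chi$ with $0\leq\chi\leq1$. We require that $\chi=0$ on $[0,3\varepsilon]$ and near $\pi/2$, and that $\chi=1$ on $[4\varepsilon,\pi/2-\varepsilon]$. Set
\begin{equation*}
\Phi(s)=-(1-2\varepsilon)\int_0^s\chi(s')\tan s'\,ds' .
\end{equation*}
Then $\Phi$ is smooth, $\pi$-periodic and nonpositive, and it vanishes where $\|s\|\leq3\varepsilon$. As $\varepsilon\to0$, it converges pointwise to $\log|\cos s|$.

For $0<\eta\leq\varepsilon$, choose $\beta\in C^\infty(\partial\Omega)$ with $|\beta-\arg h'|\leq\eta$, and put $\vartheta=\theta_\Omega-\beta$. This is a smooth angle function with $|\vartheta-\theta|\leq\eta$. By Fatou's lemma, we may fix first $\varepsilon$ and then $\eta$ so small that
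\begin{equation}\label{e-gain}
2\pi(1-m)-\iint\Phi\big(\theta(\xi)-\vartheta(\zeta)\big)K_\Omega(\xi,\zeta)\,d\xi\,d\zeta>2\lambda_1|D| .
\end{equation}
We also take $\eta$ so small that $\eta\sup|\Phi''|\leq\varepsilon\sin2\varepsilon$. Then
\begin{equation}\label{e-flat}
|\Phi'(s)\cos s'|\leq(1-\varepsilon)|\sin s'|\qquad\mbox{whenever }|s-s'|\leq\eta .
\end{equation}
Indeed, the left-hand side vanishes if $\|s'\|\leq2\varepsilon$. Otherwise it is at most $(1-2\varepsilon)|\sin s'|+\varepsilon\sin2\varepsilon$, and $\sin2\varepsilon\leq|\sin s'|$.

\medskip
\noindent\emph{Step 2. The correctors.}
Let $U(\cdot,\phi)$ be the harmonic function in $\Omega$ with boundary values $\Phi(\phi-\vartheta(\cdot))$. It is smooth on $\bar\Omega\times\R$ and $\pi$-periodic in $\phi$. When $\phi=\theta(\xi)$, these boundary values vanish near $\xi$. Therefore
\begin{equation*}
k(\xi):=(\partial_\nu U)(\xi,\theta(\xi))=\int_{\partial\Omega}\Phi\big(\theta(\xi)-\vartheta(\zeta)\big)K_\Omega(\xi,\zeta)\,d\zeta .
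\end{equation*}
Let $k_1(\xi)=-\lambda_1\,x\cdot n(x)/|h'(x)|$. By the divergence theorem, $\int_{\partial\Omega}k_1=2\lambda_1|D|$.

By \eqref{e-gain}, the continuous function $k+k_1-\kappa$ has negative mean. Hence there are $c>0$ and $f\in C^\infty(\partial\Omega)$ with mean zero such that
\begin{equation}\label{e-neu}
k+k_1+f-\kappa\leq-4c\qquad\mbox{on }\partial\Omega .
\end{equation}
Let $V_0$ be a harmonic function in $\Omega$ with $\partial_\nu V_0=f$, and put $V(x)=V_0(h(x))-\lambda_1|x|^2/2$. Then $\Delta V=-2\lambda_1$ in $D$ and $n\cdot\nabla V=|h'|(f+k_1)$ on $\partial D$. Define
\begin{equation*}
G(x,y)=\log|h(x)-h(y)|+\frac12\big(U(\xi,\phi)+U(\zeta,\phi)+V(x)+V(y)\big).
\end{equation*}
This function is symmetric, and $G-\log\rho$ is bounded. For fixed $x-y$, the function $h(x)-h(y)$ is holomorphic in $x$ and does not vanish. Hence
\begin{equation}\label{e-LG}
\cL G=-\lambda_1 .
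\end{equation}

\medskip
\noindent\emph{Step 3. The boundary inequality.}
Let $x\in\partial D$ and $y\in\bar D$, and put $\sigma=\dist(\zeta,\partial\Omega)/\delta^2\geq0$. We claim that there is $c_1>0$ such that, for small $\rho$,
\begin{equation}\label{e-claim}
\mathcal B:=\frac{n(x)\cdot\nabla_xG}{|h'(x)|}\leq-c_1(1+\sigma).
\end{equation}

Let $\arg q$ be the branch which is close to $\arg h'(x)$. The angle between $\xi-\zeta$ and the tangent of $\partial\Omega$ at $\xi$ is
\begin{equation*}
\alpha'=\phi+\arg q-\theta_\Omega(\xi).
\end{equation*}
By Lemma \ref{l-h}, $\alpha'=\alpha+o(1)$ and $\delta=|h'(x)|\rho\,(1+o(1))$. Taylor's formula at $\xi$ for the signed distance to $\partial\Omega$ gives
\begin{equation}\label{e-Tay}
\frac{(\xi-\zeta)\cdot\nu}{\delta^2}=-\sigma-\frac{\kappa(\xi)}2\cos^2\alpha'+O(\delta).
\end{equation}
The left-hand side equals $\sin\alpha'/\delta$. Since $\sigma\geq0$, it follows that
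\begin{equation}\label{e-sig}
\sigma\delta=|\sin\alpha'|+O(\delta)=|\sin\alpha|+o(1).
\end{equation}
By \eqref{e-push},
\begin{equation}\label{e-B}
\mathcal B=\frac{(\xi-\zeta)\cdot\nu}{\delta^2}
+\frac12\big(\partial_\nu U(\xi,\phi)+f(\xi)+k_1(\xi)\big)
+\frac{\cos\alpha}{2|h'(x)|\rho}\big(U_\phi(\xi,\phi)+U_\phi(\zeta,\phi)\big).
\end{equation}
Let $s_0\in(0,\varepsilon)$ be a constant to be chosen, and consider two cases.

Suppose first that $\|\alpha\|\leq s_0$. For small $\rho$, we have $\|\phi-\vartheta\|\leq3\varepsilon$ on $\partial\Omega$ within distance $2\delta$ of $\xi$. Thus $U_\phi(\cdot,\phi)$ vanishes at $\xi$ and at the boundary point nearest to $\zeta$. This gives $|U_\phi(\zeta,\phi)|\leq C\sigma\delta^2$, so the last term of \eqref{e-B} is at most $C\sigma\delta$. Also $|\partial_\nu U(\xi,\phi)-k(\xi)|\leq Cs_0$. By \eqref{e-Tay} and \eqref{e-neu},
\begin{equation*}
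\mathcal B\leq-(1-C\delta)\sigma-2c+Cs_0+o(1),
\end{equation*}
where $C$ does not depend on $s_0$. Fix $s_0$ so that $Cs_0\leq c/2$. Then $\mathcal B\leq-\sigma/2-c$ for small $\rho$.

Suppose now that $\|\alpha\|\geq s_0$. We have $U_\phi(\xi,\phi)=\Phi'(\phi-\vartheta(\xi))$, and $U_\phi(\zeta,\phi)$ differs from this value by $O(\delta)$. By \eqref{e-flat} and \eqref{e-sig}, the last term of \eqref{e-B} is at most $(1-\varepsilon)\sigma+o(1)/\delta$. Hence
\begin{equation*}
\mathcal B\leq-\varepsilon\sigma+\frac{o(1)}\delta+C .
\end{equation*}
By \eqref{e-sig}, $\sigma\geq\sin s_0/(2\delta)$ for small $\rho$. Therefore $\mathcal B\leq-\varepsilon(1+\sigma)/4$ for small $\rho$. This proves \eqref{e-claim}.

\medskip
\noindent\emph{Step 4. The gradient term.}
Since $h'$ is only continuous, $|\cD G|$ may be unbounded. We add a term which compensates for this.

Let $\psi$ be a smooth $\pi$-periodic function with $\psi(s)=s$ for $|s|\leq\pi/4$. Let $R(\cdot,\phi)$ be the harmonic function in $\Omega$ with boundary values $\psi(\phi-\vartheta)-\beta$. For small $\rho$, define
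\begin{equation*}
\Theta(x,y)=\arg q(x,y)+\frac12\big(R(\xi,\phi)+R(\zeta,\phi)\big).
\end{equation*}
This function is bounded and symmetric, and $\cL\Theta=0$. Hence $\cL(\Theta^2)=|\cD\Theta|^2$. The Cauchy--Riemann equations give $|\cD\log|q||=|\cD\arg q|$. Since $\cD\rho=0$ and $\cD\phi=0$, we obtain
\begin{equation}\label{e-grad}
|\cD G|\leq|\cD\Theta|+C .
\end{equation}

Let $x\in\partial D$. If $\|\alpha\|\leq\pi/6$, then $\|\phi-\vartheta(\xi)\|\leq\pi/4$. Choose the integer $j$ with $|\alpha-j\pi|\leq\pi/6$. Since $\vartheta+\beta=\theta_\Omega$,
\begin{equation*}
\Theta=\arg q+\phi-j\pi-\vartheta(\xi)-\beta(\xi)+O(\delta)=\alpha'-j\pi+O(\delta).
\end{equation*}
By \eqref{e-sig}, it follows that $|\Theta|\leq C\delta(1+\sigma)$. The same bound holds if $\|\alpha\|\geq\pi/6$, because then $\sigma\delta\geq1/4$. Since $|\nabla_x\Theta|\leq C/\delta$, we conclude that
\begin{equation}\label{e-Th}
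|n(x)\cdot\nabla_x(\Theta^2)|\leq C(1+\sigma).
\end{equation}

Put $F=G-\varepsilon_1\Theta^2$. By \eqref{e-claim} and \eqref{e-Th}, we can fix $\varepsilon_1>0$ and $r>0$ so that $n(x)\cdot\nabla_xF\leq0$ whenever $x\in\partial D$ and $0<\rho<2r$. By \eqref{e-LG} and \eqref{e-grad}, for $p>0$,
\begin{equation*}
\cL F+\frac p2|\cD F|^2\leq-\lambda_1-\varepsilon_1|\cD\Theta|^2+Cp\big(1+|\cD\Theta|^2\big).
\end{equation*}
The right-hand side is at most $-\lambda$ if $p$ is small. Finally, $F-\log\rho$ is bounded. Hence $\Psi=e^{pF}$ satisfies \eqref{e-bar}.
\end{proof}

The barrier gives the local part of the theorem.

\begin{lemma}\label{l-loc}
Let $\lambda$ and $r$ be as in Lemma \ref{l-bar}, and let $S=\inf\{t:|X_t-Y_t|\geq r\}$. There is $r_1\in(0,r)$ such that $\mathbb P(S<\infty)\leq1/2$ whenever $|x_0-y_0|\leq r_1$. Moreover, for such initial points,
\begin{equation*}
\sup_{t\geq0}e^{\lambda t}|X_t-Y_t|<\infty\qquad\mbox{almost surely on }\{S=\infty\}.
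\end{equation*}
\end{lemma}

\begin{proof}
Extend $\Psi$ by $0$ to the diagonal, and let $Z_t=e^{p\lambda t}\Psi(X_t,Y_t)$. We first justify the use of It\^o's formula by a translation, as in \cite{BB}.

Every point of $\mathcal N$ has a neighborhood, and there are vectors $e,e'$, such that $(x+se,y+se')\in D\times D$ for all $(x,y)\in\bar D\times\bar D$ in this neighborhood and all small $s>0$. There the function $\Psi_s(x,y)=\Psi(x+se,y+se')$ is smooth and satisfies $\cL\Psi_s\leq-p\lambda\Psi_s$. As $s\to0$, it converges to $\Psi$ together with its gradient. Apply It\^o's formula to $\Psi_s$ and let $s\to0$. By \eqref{e-bar} and the symmetry of $\Psi$, the limits of both local time terms are nonincreasing. Hence
\begin{equation*}
Z_t-\int_0^te^{p\lambda t'}\cD\Psi(X_{t'},Y_{t'})\cdot dW_{t'}
\end{equation*}
is nonincreasing while $(X,Y)$ remains in the neighborhood.

Compact subsets of $\mathcal N$ are covered by finitely many such neighborhoods. Thus $Z$ is a supermartingale when it is stopped at $S$ or at the first time when $|X-Y|\leq1/j$, whichever comes first. Let $j\to\infty$, and recall that the particles stay together after they meet. By Fatou's lemma, $Z_{t\wedge S}$ is a nonnegative supermartingale.

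The maximal inequality gives $\mathbb P(S<\infty)\leq C_0^2(r_1/r)^p$, which is at most $1/2$ for small $r_1$. The last assertion holds because the paths of a nonnegative supermartingale are almost surely bounded.
\end{proof}

For the global part we use the deterministic Skorokhod problem. Given a continuous path $w$ with $w(0)=0$, a solution is a pair $(x,l)$ of continuous paths with
\begin{equation*}
x(t)=x(0)+w(t)+\int_0^tn(x(s))\,dl(s)\in\bar D ,
\end{equation*}
where $l$ is nondecreasing, starts from $0$, and increases only when $x\in\partial D$. We do not need uniqueness for this problem. The following facts are standard, and we include the proof.

\begin{lemma}\label{l-det}
Let $D$ be a bounded $C^1$ domain.
\begin{enumerate}
\item[(a)] If the initial points converge and the driving paths converge uniformly on $[0,t_0]$, then any corresponding solutions have a subsequence which converges uniformly to a solution of the limiting problem.
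\item[(b)] If $w$ is Lipschitz with $|\dot w|=1$, then $x$ and $l$ are Lipschitz. Moreover, $|\dot x|^2=1-\dot l^{\,2}$ almost everywhere, and $\dot l=-\dot w\cdot n(x)$ almost everywhere on $\{x\in\partial D\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $r_2>0$ such that any two boundary points $z,z'$ with $|z-z'|\leq4r_2$ satisfy
\begin{equation*}
n(z)\cdot n(z')\geq\frac34,\qquad|(z'-z)\cdot n(z)|\leq\frac14|z'-z| .
\end{equation*}
We claim that if $\mathfrak o=\osc_{[s,t]}w\leq r_2$, then $l(t)-l(s)\leq5\mathfrak o/2$.

We may assume that $x(s)\in\partial D$. Let $t'\in[s,t]$ be such that $x(t')\in\partial D$ and the path stays within distance $4r_2$ of $x(s)$ on $[s,t']$. With $\ell=l(t')-l(s)$,
\begin{equation*}
\frac34\ell-\mathfrak o\leq(x(t')-x(s))\cdot n(x(s))\leq\frac14(\mathfrak o+\ell).
\end{equation*}
Thus $\ell\leq5\mathfrak o/2$. Since $l$ is constant during the excursions from the boundary, this bound holds up to the first time when $|x-x(s)|=4r_2$. It gives $|x-x(s)|\leq7r_2/2$, so that time is not reached before $t$. The claim follows.

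Part (a) follows from the claim, the Arzel\`a--Ascoli theorem and the continuity of $n$. The condition on the support of $dl$ passes to the limit in the form $\int\dist(x,\partial D)\,dl=0$.

In (b), the claim shows that $l$ and $x$ are Lipschitz. At a positive time when $x$ is differentiable and lies on $\partial D$, we have $\dot x\cdot n(x)=0$, because $x$ stays in $\bar D$ both before and after that time. The identities follow from $\dot x=\dot w+n(x)\dot l$.
\end{proof}

The next lemma uses a familiar pursuit strategy: steer one particle along an almost shortest path to the position of the other. For smooth domains, compare \cite{BCJ}.

\begin{lemma}\label{l-close}
Let $D$ be a bounded $C^1$ domain and $\varepsilon>0$. For all initial points, almost surely there is a time $t$ with $|X_t-Y_t|<\varepsilon$.
\end{lemma}

\begin{proof}
Let $d_D(x,y)$ be the infimum of the lengths of the paths from $x$ to $y$ in $\bar D$. It is continuous on $\bar D\times\bar D$. Put $t_*=1+\max d_D$ and
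\begin{equation*}
\Pi(x,y)=B\,d_D(x,y)+|x|^2-|y|^2 ,
\end{equation*}
where $B$ will be chosen large.

Let $|x_0-y_0|\geq\varepsilon$ and $0<\eta<1$. Since $\partial D$ is $C^1$, there is a unit speed path $\gamma:[0,t_0]\to\bar D$ from $x_0$ to $y_0$ with $t_0\leq d_D(x_0,y_0)+\eta$ and $\gamma((0,t_0))\subset D$. If $x_0\in\partial D$, we may also require that $\gamma$ starts with a segment in the direction $n(x_0)$. Take $w=\gamma-x_0$ as the driving path.

The only solution starting from $x_0$ is $x=\gamma$. Indeed, Lemma \ref{l-det}(b) shows that there is no push at small times, and afterwards $\gamma$ stays in $D$ until time $t_0$. In particular $x(t_0)=y_0$.

Let $(y,l)$ be any solution starting from $y_0$, and put $\ell=l(t_0)$. The path $y$ joins $x(t_0)$ to $y(t_0)$. By Lemma \ref{l-det}(b) and the Cauchy--Schwarz inequality,
\begin{equation*}
d_D(x(t_0),y(t_0))\leq\int_0^{t_0}\sqrt{1-\dot l^{\,2}}\,dt\leq d_D(x_0,y_0)+\eta-\frac{\ell^2}{2t_*}.
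\end{equation*}
Also $|y(t_0)-(2y_0-x_0)|\leq\ell$, and
\begin{equation*}
|y_0|^2-|2y_0-x_0|^2=|x_0|^2-|y_0|^2-2|x_0-y_0|^2 .
\end{equation*}
Therefore, with $C$ depending only on $D$,
\begin{equation*}
\Pi(x(t_0),y(t_0))-\Pi(x_0,y_0)\leq B\eta-\frac{B\ell^2}{2t_*}+C\ell-2\varepsilon^2
\leq B\eta+\frac{C^2t_*}{2B}-2\varepsilon^2 .
\end{equation*}
Choose $B$ large and then $\eta$ small, depending only on $D$ and $\varepsilon$, so that the right-hand side is at most $-\varepsilon^2$.

By Lemma \ref{l-det}(a), the value of $\Pi$ decreases by at least $\varepsilon^2/2$ over $[0,t_0]$ for every pair of solutions whose initial points are close enough to $(x_0,y_0)$ and whose common driving path is uniformly close enough to $w$. Brownian motion is that close to $w$ with positive probability.

Cover the compact set $\{(x,y)\in\bar D\times\bar D:|x-y|\geq\varepsilon\}$ by finitely many such neighborhoods. We obtain $p_0>0$ with the following property. From every point of this set, with probability at least $p_0$, the value of $\Pi$ decreases by $\varepsilon^2/2$ at a prescribed time not exceeding $t_*$. Since $\Pi$ is bounded, there is $N$ such that this cannot occur $N$ times in a row. By the Markov property, from any initial points the distance drops below $\varepsilon$ by time $Nt_*$ with probability at least $p_0^N$. Repeating this on successive time intervals proves the lemma.
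\end{proof}

\noindent\textbf{Proof of Theorem \ref{t-2}.}
By Theorem \ref{t-1}, we may choose $\lambda$ with $0<\lambda<\Lambda(D)/(2|D|)$. Take $r$ and $r_1$ from Lemma \ref{l-loc}. Put $S_0=0$, and for $j\geq1$ define
\begin{equation*}
T_j=\inf\{t\geq S_{j-1}:|X_t-Y_t|\leq r_1\},\qquad S_j=\inf\{t\geq T_j:|X_t-Y_t|\geq r\}.
\end{equation*}
By Lemma \ref{l-close} and the strong Markov property, $T_j<\infty$ almost surely on $\{S_{j-1}<\infty\}$. By Lemma \ref{l-loc}, $\mathbb P(S_j<\infty)\leq2^{-j}$. Hence almost surely there is $j$ with $T_j<\infty$ and $S_j=\infty$. The last assertion of Lemma \ref{l-loc} then gives
\begin{equation*}
\limsup_{t\to\infty}\frac{\log|X_t-Y_t|}{t}\leq-\lambda .
\end{equation*}
Letting $\lambda$ increase to $\Lambda(D)/(2|D|)$ along a sequence, we obtain \eqref{e-main}. \qed

\medskip
It remains to treat the exterior of an ellipse. Here there is an exact conformal martingale.

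\medskip
\noindent\textbf{Proof of Theorem \ref{t-3}.}
After a similarity and a linear change of time, we may assume that
\begin{equation*}
D=\{z=w+c/w:|w|>1\},\qquad0\leq c<1 .
\end{equation*}
Let $\mathcal S(z)=cw+1/w$ be the Schwarz function of the ellipse. It is holomorphic near $\bar D$, and its derivative $\mathcal S'(z)=(cw^2-1)/(w^2-c)$ is bounded on $\bar D$. On $\partial D$ we have $\mathcal S(z)=\bar z$, and hence $\mathcal S'\tau=\bar\tau$. Define the harmonic map
\begin{equation*}
P(z)=z+\overline{\mathcal S(z)} .
\end{equation*}
Its derivative in the normal direction $n=i\tau$ is
\begin{equation*}
i\tau+\overline{i\mathcal S'\tau}=i\tau-i\tau=0 .
\end{equation*}
Moreover, $P=v+c\bar v$ with $v=w+1/\bar w$. The map $w\mapsto v$ is injective on $\{|w|\geq1\}$, and $c<1$. Thus $P$ is injective on $\bar D$. It is also Lipschitz, since any $x,y\in\bar D$ can be joined in $\bar D$ by a path of length at most $C|x-y|$.

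Let $M_t=P(X_t)-P(Y_t)$. In It\^o's formula for $M$, the second order terms and the local time terms vanish, and the two terms $dW_t$ cancel. Therefore
\begin{equation*}
d\overline{M_t}=\big(\mathcal S'(X_t)-\mathcal S'(Y_t)\big)\,dW_t ,
\end{equation*}
where the product is complex multiplication. Thus $\overline M$ is a conformal local martingale with $M_0\neq0$. By \cite[Chapter V, Section 2]{RY}, it is a time change of a planar Brownian motion started away from the origin.

Almost surely, such a Brownian motion never hits the origin and is unbounded. Hence $M_t\neq0$ for all $t$. If the clock has a finite limit, then $M_t$ converges to a nonzero point. Otherwise $\limsup_{t\to\infty}|M_t|=\infty$. Since $|M_t|\leq C|X_t-Y_t|$, the theorem follows in both cases. \qed

\end{document}
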